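\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\ft}{\mathfrak t}
\nc{\fn}{\mathfrak n}\nc{\fb}{\mathfrak b}\nc{\fk}{\mathfrak k}
\nc{\fm}{\mathfrak m}\nc{\fa}{\mathfrak a}\nc{\fs}{\mathfrak s}
\nc{\fj}{\mathfrak j}\nc{\fz}{\mathfrak z}\nc{\fq}{\mathfrak q}
\nc{\fsq}{\mathfrak{sq}}\nc{\fpq}{\mathfrak{pq}}\nc{\fpsq}{\mathfrak{psq}}
\nc{\ZZ}{\mathbb Z}\nc{\CC}{\mathbb C}\nc{\cU}{\mathcal U}\nc{\cS}{\mathcal S}
\nc{\Gr}{\mathscr K}\nc{\ol}{\overline}\nc{\veps}{\varepsilon}
\nc{\ev}{{\ol 0}}\nc{\od}{{\ol 1}}
\nc{\rk}{\operatorname{rk}}\nc{\sch}{\operatorname{sch}}
\nc{\smult}{\operatorname{smult}}\nc{\str}{\operatorname{str}}
\nc{\sdim}{\operatorname{sdim}}\nc{\Sym}{\operatorname{Sym}}
\nc{\Ind}{\operatorname{Ind}}\nc{\Ker}{\operatorname{Ker}}
\nc{\im}{\operatorname{Im}}\nc{\ad}{\operatorname{ad}}

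\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[$\fh$-supercharacters of simple modules]{On the $\fh$-supercharacters of simple modules over quasireductive Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\fh$-supercharacter of every simple finite-dimensional $\fq_n$-module, where $\fh$ is a Cartan subalgebra. This answers a question of Gorelik, Serganova and Sherman. We prove a similar formula for $\fsq_n$ and $\fpsq_n$. We deduce that for every quasireductive Lie superalgebra, the $\fh$-supercharacter of a simple finite-dimensional module involves, modulo torsion, Clifford modules of one rank only.
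\end{abstract}

\maketitle

\section{Introduction}

\subsection{Restriction to a maximal quasitoral subalgebra}
Let $\fg$ be a complex Lie superalgebra with a maximal quasitoral subalgebra $\fh$. Thus $\ft=\fh_\ev$ acts diagonally on $\fg$ with finite-dimensional weight spaces, and $\fh$ is its centralizer. Fix a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn$, given by a homomorphism $\gamma$ from the root lattice to $\mathbb R$. If $\dim\fg=\infty$, we require that $\gamma$ map only finitely many roots into any bounded interval.

A weight $\nu$ defines a form $F_\nu(H,H')=\nu([H,H'])$ on $\fh_\od$. We denote its rank by $\rk\nu$, and write $\nu\in I_0$ or $\nu\in I_1$ according as this rank is even or odd. Up to the parity shift $\Pi$ there is one simple $\fh$-module $C(\nu)$ of weight $\nu$. It has dimension $2^{\lceil\rk\nu/2\rceil}$, and $C(\nu)\cong\Pi C(\nu)$ exactly when $\nu\in I_1$. Let $M(\nu)$ be the Verma module induced from $C(\nu)$ and $L(\nu)$ its simple quotient.

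Gorelik, Serganova and Sherman \cite{GSS} introduced the \emph{$\fh$-supercharacter}
\[
\sch_\fh M=\sum_\nu\smult(M:C(\nu))\,[C(\nu)].
\]
Here $\smult(M:C(\nu))$ is $[M:C(\nu)]-[M:\Pi C(\nu)]$ for $\nu\in I_0$, and is $[M:C(\nu)]$ modulo $2$ for $\nu\in I_1$. The map $\sch_\fh$ embeds the reduced Grothendieck ring $\Gr_-(\fg)$, in which $[\Pi M]=-[M]$, into $\Gr_-(\fh)$.

By the \emph{main part} of $\sch_\fh L(\lambda)$ we mean the sum of the terms with $\rk\nu\equiv\rk\lambda\pmod 2$. For $\lambda\in I_1$ this is all of $\sch_\fh L(\lambda)$. For $\lambda\in I_0$ it is $\sch_\fh L(\lambda)$ modulo torsion.

\subsection{Results for $\fq_n$ and $\fsq_n$}\label{sec-intro-q}
For $\fq_n$, the module $L(\lambda)$ is finite-dimensional if and only if $\lambda$ is \emph{dominant}: $\lambda_i-\lambda_{i+1}\in\ZZ_{\ge0}$, and only $0$ may be repeated among the $\lambda_i$ \cite{P}. For dominant $\nu$, let $a_\nu$ be the sum of the classes of the twists $C(\nu)^w$, where $w$ runs over $S_n$ modulo the stabilizer of $\nu$.

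The main result of \cite{GSS} (Theorem 9.2 there) writes $\sch_\fh L(\lambda)$ as a combination of the $a_\nu$ with $\nu$ in the block of $\lambda$. Moreover $\rk\nu-\rk\lambda$ is non-negative, and is divisible by $4$ if $\lambda\in I_0$. The coefficients are found there for typical $\lambda$ and for $n=2$, and \cite[Remark 1.1]{GSS} raises the problem of finding them in general. We determine all of them.

\subsubsection{The formula}
The \emph{core} of a weight is what remains of its multiset of coordinates after all zeros and as many pairs $\{b,-b\}$ as possible are deleted. Let $\lambda$ be dominant with core $A$. If its coordinates lie in $\ZZ$ or in $\frac12+\ZZ$, let $u_1<u_2<\cdots$ be the positive elements $u$ of this coset with $\pm u\notin A$. The nonzero coordinates of $\lambda$ are then the elements of $A$ and the numbers $\pm u_j$, for $j$ in a finite set $B\subset\ZZ_{>0}$. We write $\lambda=\lambda(A,B)$. For the other cosets we put $B=\emptyset$.

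For $i\in B$, let $i^+$ be the least integer greater than $i$ such that exactly half of the integers in $[i,i^+]$ belong to $B$. For a finite set $S\subset\ZZ$, let $N(B,S)$ be the number of bijections $g:B\to S$ such that
\[
g(i)\le i\ \text{ for all } i,\qquad g(i)<g(j)\ \text{ whenever } i<j<i^+.
\]
The parities of the modules $C(\nu)$ are fixed once and for all in Section \ref{sec-normal}; they need not agree with those chosen in \cite{GSS}.

\begin{theorem}\label{thm-q}
Let $\lambda=\lambda(A,B)$ be a dominant weight of $\fq_n$.
\begin{enumerate}
\item The main part of $\sch_\fh L(\lambda)$ is
\[
\sum_{S\subset\ZZ_{>0}}N(B,S)\,a_{\lambda(A,S)}.
\]
\item Other terms can occur only for $\lambda\in I_0\cap\ZZ^n$ and $\nu\in I_1\cap\ZZ^n$. They are given by
\[
[L(\lambda):C(\nu)]\equiv\sum_{i<j,\ \nu_i\nu_j>0}\smult(L(\lambda):C(\nu^{ij}))\pmod 2,
\]
where $\nu^{ij}$ is obtained from $\nu$ by replacing $(\nu_i,\nu_j)$ with $(\nu_i+\nu_j,0)$.
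\end{enumerate}
\end{theorem}

One has $N(B,S)\neq0$ exactly when $|S|=|B|$ and, for each $r$, the $r$th smallest element of $S$ is at most that of $B$. In particular, the inequality and the congruence of \cite{GSS} are replaced by the equality $\rk\nu=\rk\lambda$. For example, if $\lambda=(4,2,-2,-4)$ then $B=\{2,4\}$; the set $\{1,2\}$ has coefficient $2$, and the sets $\{1,3\},\{1,4\},\{2,3\},\{2,4\}$ have coefficient $1$. Corollary \ref{cor-inverse} gives the inverse change of basis.

\begin{remark}
The terms in (2) are missing from \cite[Theorem 9.2]{GSS}, but they do occur. The $\fq_3$-module $L(2,1,0)$ has character $2(x_1+x_2)(x_1+x_3)(x_2+x_3)$, so it contains the $4$-dimensional module $C(1,1,1)$ exactly once. This discrepancy concerns only the torsion, and we do not use that theorem below.
\end{remark}

\subsubsection{The other $Q$-type superalgebras}
We use primes for objects attached to $\fsq_n$. The simple modules over $\fpq_n$ and $\fpsq_n$ are the $L(\lambda)$ and $L'(\lambda)$ with $\sum\lambda_i=0$, so they need no separate treatment.

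\begin{theorem}\label{thm-sq}
Let $n\ge2$ and let $\lambda=\lambda(A,B)$ be dominant. The main part of $\sch_{\fh'}L'(\lambda)$ is
\[
\sum_S N(B,S)\,a'_{\lambda(A,S\setminus\{0\})}.
\]
Here $S$ runs over the subsets of $\ZZ_{\geq0}$ if the $\lambda_i$ are nonzero integers with $\sum\lambda_i^{-1}=0$, and over the subsets of $\ZZ_{>0}$ otherwise.
\end{theorem}

\subsection{Results for general $\fg$}
Recall that $\fg$ is \emph{quasireductive} if it is finite-dimensional, $\fg_\ev$ is reductive, and $\fg_\od$ is semisimple over $\fg_\ev$. The equality of ranks holds for all such superalgebras.

\begin{theorem}\label{thm-pure}
Let $\fg$ be quasireductive and $\dim L(\lambda)<\infty$. Every weight $\nu$ in the main part of $\sch_\fh L(\lambda)$ satisfies $\rk\nu=\rk\lambda$. Consequently, $\Gr_-(\fg)$ modulo torsion is a graded ring with $\deg[L(\lambda)]=\rk\lambda$.
\end{theorem}

Thus the ordinary supercharacter of $L(\lambda)$ vanishes if and only if $F_\lambda\neq0$. For $\fq_n$ this special case is due to Cheng \cite{C2}, whose work we use.

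For infinite-dimensional modules we have no formula, but we can control the support. Let $\nabla(\lambda)$ be the weight module coinduced from the $(\fh\oplus\fn^-)$-module $C(\lambda)$. Let $\preceq$ be the partial order generated by declaring $\mu\preceq\lambda$ when $L(\mu)$ or $\Pi L(\mu)$ is a subquotient of $M(\lambda)$ or of $\nabla(\lambda)$.

\begin{theorem}\label{thm-link}
Suppose that $\fg_{-\alpha}\cong\Pi\fg_\alpha^*$ as $\fh$-modules for every root $\alpha$. Then for every $\lambda\in\ft^*$, the weights $\nu$ in the main part of $\sch_\fh L(\lambda)$ satisfy $\nu\preceq\lambda$.
\end{theorem}

The hypothesis holds for the $Q$-type superalgebras, and whenever $\fg$ has a nondegenerate odd invariant form. In \cite[Theorems 1.1 and 6.1]{GSS}, linkage statements of this kind are given for $\fq_n$, and for general $\fg$ only on blocks where all the forms $F_\lambda$ have corank at most one.

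\subsection{Relation to earlier work}
The ordinary characters of the simple finite-dimensional $\fq_n$-modules were found by Penkov and Serganova \cite{PS} and by Brundan \cite{B}. The numbers $N(B,S)$ are not new: they are values at $1$ of Grassmannian Kazhdan--Lusztig polynomials \cite{LS}. Similar counts, with signs, powers of $2$ and further conditions near zero, appear in the character formula of Su and Zhang \cite{SZ}, recently corrected by Sergeev \cite{S2}. Ordinary characters do not distinguish $C(\nu)$ from $\Pi C(\nu)$, so they give supermultiplicities only modulo $2$.

For half-integral weights, Theorem \ref{thm-q} is close to the results of \cite{CK,BD}; the essential case here is that of integral weights. Translation functors for $\fq_n$ are used in \cite{B,BD,GS}. Our main step is to compute their effect on supertraces twisted by an $\fsq_n$-endomorphism.

\subsection{List of notation}
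\begin{itemize}
\item $\lambda(A,B)$, $N(B,S)$: see Sec.~\ref{sec-intro-q}.
\item $\chi$, $J$, $c_\nu$, pure module: see Sec.~\ref{sec-traces}.
\item $\tau$, $\phi$, $\tilde\fg$, $L'(\lambda)$: see Sec.~\ref{sec-odd}.
\item $v_b$, $y_b$, $a_{A,S}$: see Sec.~\ref{sec-normal}.
\item $T_b$, $f_b$: see Sec.~\ref{sec-transl}.
\end{itemize}

\section{Preliminaries: supertraces and odd characters}

All modules have finite-dimensional weight spaces, and their weights lie in finitely many sets $\mu-\ZZ_{\ge0}\Delta^+$. Brackets are supercommutators. An endomorphism of a module is a homogeneous operator which supercommutes with the action.

\subsection{Supertraces}\label{sec-traces}
Take a basis $H_i$ of $\fh_\od$ and Grassmann variables $\theta_i$, which anticommute with odd operators. Put $\Theta=\sum\theta_iH_i$. For an $\fh$-module $M$ and an operator $P$ preserving its weight spaces, set
\[
\chi(M,P)=\sum_\nu\str(Pe^\Theta|M_\nu)\,e^\nu .
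\]
This is additive on $P$-stable filtrations and changes sign under $\Pi$. Since $e^\Theta$ is even and group-like,
\[
\chi(M_1\otimes M_2,P_1\otimes P_2)=\chi(M_1,P_1)\chi(M_2,P_2).
\]
By the PBW theorem, the $e^\nu$-term of $\chi(M,P)$ vanishes if and only if $\str(Pu|M_\nu)=0$ for all $u\in\cU(\fh)$. \emph{Degree} will mean degree in the $\theta_i$. Replacing $\fh_\od$ by a subspace amounts to a linear substitution of the $\theta_i$, so it preserves homogeneity.

Fix $\kappa$ with $\kappa^2=2\sqrt{-1}$. A \emph{marking} of a module is either $J=1$ or an odd endomorphism $J$ with $J^2=\kappa^{-2}$. For a marked module we write $\chi(M)=\chi(M,J)$. The module $C(\nu)$ has a marking of the same parity as $\rk\nu$, unique up to sign. We fix one, give $M(\nu),\nabla(\nu),L(\nu)$ the induced markings, and put $c_\nu=\chi(C(\nu))$.

\begin{lemma}\label{lem-trace}
The element $c_\nu$ is nonzero and has degree $\rk\nu$. For a marked module $M$ one has $\chi(M)=\sum m_\nu c_\nu$, where $m_\nu\in\ZZ$ and the sum is over the weights whose rank has the parity of $J$. For these weights, $\smult(M:C(\nu))$ is $m_\nu$ if $J=1$, and is $m_\nu$ modulo $2$ if $J$ is odd.
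\end{lemma}

\begin{proof}
Choose the basis orthogonal for $F_\nu$. On $C(\nu)$ we may assume that $H_i^2=\beta_i\neq0$ for $i\le r=\rk\nu$ and $H_i=0$ for $i>r$. Write $H_D$ for the ordered product of the $H_i$ with $i\in D$. If $i\le r$ and $i\notin D$, then $2\beta_iJH_D=[H_i,H_iJH_D]$ has supertrace zero. The operator $JH_1\cdots H_r$ is a multiple of the parity operator, and computing its square gives
\begin{equation}\label{eq-c}
c_\nu=\pm e^\nu\prod_{i\le r}\kappa\sqrt{\beta_i}\,\theta_i .
\end{equation}
Now take a composition series of the marked module $M_\nu$. If $J$ has the parity of $r$, each factor is $C(\nu)$ up to $\Pi$ and the sign of $J$. Otherwise each factor is either $C(\nu)\cong\Pi C(\nu)$ with $J=1$, or $C(\nu)\oplus\Pi C(\nu)$ with $J$ exchanging the summands. In both of these cases its trace is zero.
\end{proof}

Thus $\chi(L(\lambda))$ determines the main part of $\sch_\fh L(\lambda)$. We call $L(\lambda)$ \emph{pure} if $\chi(L(\lambda))$ is homogeneous; its degree is then $\rk\lambda$.

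\subsection{Odd characters}\label{sec-odd}
An \emph{odd character} is a linear form $\tau$ on $\fg$ vanishing on $\fg_\ev+[\fg,\fg]$. Its kernel is $\fg'=\fn^-\oplus\fh'\oplus\fn$. The following construction is familiar for $\fsq_n\subset\fq_n$; cf.~\cite{G}.

Call $\lambda$ \emph{$\tau$-regular} if $\tau=F_\lambda(Y,\cdot)$ on $\fh_\od$ for some $Y\in\fh_\od$. In this case $Y$ is an $\fh'$-endomorphism of $C(\lambda)$, and it induces a $\fg'$-endomorphism of $M(\lambda)$. The maximal submodule of $M(\lambda)$ is spanned by the weight vectors $v$ with $(\cU(\fn)v)_\lambda=0$, so it is preserved. We obtain an odd operator $\phi$ on $L=L(\lambda)$ with
\begin{equation}\label{eq-phi}
[Z,\phi]=\tau(Z)\quad(Z\in\fg),\qquad [J,\phi]=0,
\end{equation}
and $\phi^2$ is the scalar $\frac12F_\lambda(Y,Y)$. Indeed, these identities hold on $L_\lambda$, which generates $L$ over $\fn^-$. By Schur's lemma, \eqref{eq-phi} determines $\phi$ uniquely.

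With these brackets, $L$ is a simple module over the Lie superalgebra
\[
\tilde\fg=\fg\oplus\CC\phi\oplus\CC1,
\]
in which $\fh_\od$ is replaced by $\fh_\od\oplus\CC\phi$. The rank of $\lambda$ does not change, since $\phi-Y$ lies in the kernel of the form.

For $\tau\ne0$ we define a marked $\fg'$-module $(L',J')$ as follows.
\begin{enumerate}
\item[(a)] If $\lambda$ is not $\tau$-regular, put $L'=L$ and $J'=J$.
\item[(b)] Let $\lambda$ be $\tau$-regular with $\phi^2\ne0$. If $J=1$, put $L'=L$ and take $J'\in\CC\phi$. If $J$ is odd, let $L'$ be an eigenspace of $\phi J$ and put $J'=1$. We make these choices depend only on $\phi^2$.
\item[(c)] If $\lambda$ is $\tau$-regular with $\phi^2=0$, put $L'=\im\phi=\Ker\phi$ and $J'=J$.
\end{enumerate}
Up to parity, $L'$ is both a submodule and a quotient of $L$ over $\fg'$. Hence it is generated by $L'_\lambda$ and has no other $\fn$-invariants. On passing to $\fh'$ the rank of $\lambda$ drops by $0$, $1$ and $2$ respectively, so $L'_\lambda$ is simple by a dimension count. Therefore $L'=L'(\lambda)$ is the simple $\fg'$-module of highest weight $\lambda$. We set $C'(\lambda)=L'_\lambda$.

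For $u\in\cU(\fh')$ we have
\begin{equation}\label{eq-res}
\str(J'u|L'_\nu)=
\begin{cases}
\mathrm{const}\cdot\str(J\phi u|L_\nu)&\text{in case (b)},\\
\str(J\phi Hu|L_\nu)&\text{in case (c)},
\end{cases}
\end{equation}
where $H\in\fh_\od$ satisfies $\tau(H)=1$. In case (b) with $J$ odd, this holds because the projector onto $L'$ is a combination of $1$ and $\phi J$, and $\chi(L,1)=0$. In case (c), $\phi H$ is a projector onto $L'$.

\begin{lemma}\label{lem-descent}
Suppose that $L$ is pure over $\fg$ in case \textup{(a)}, and over $\tilde\fg$ in cases \textup{(b)} and \textup{(c)}. Then $L'$ is pure.
\end{lemma}

\begin{proof}
Case (a) follows by restriction. Put $U=\fh'_\od\oplus\CC\phi$ in case (b) and $U=\fh_\od\oplus\CC\phi$ in case (c). If $\nu$ occurs in $\chi(L')$, then by \eqref{eq-res} it occurs in the trace of $L$ formed with $U$. By purity and Lemma \ref{lem-trace}, $F_\nu|_U$ has rank $\rk\lambda$. In case (b), $\phi$ is non-isotropic and orthogonal to $\fh'_\od$, so $\rk'\nu=\rk\lambda-1$. In case (c), $\phi$ is isotropic and $\phi^\perp=\fh'_\od\oplus\CC\phi$, so $\rk'\nu=\rk\lambda-2$.
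\end{proof}

\section{$\fh$-supercharacters of highest weight modules}

Put $R=\chi(\cU(\fn^-),1)=\chi(\Sym\fn^-,1)$. Then $\chi(M(\mu))=Rc_\mu$.

\begin{proof}[Proof of Theorem \ref{thm-link}]
By hypothesis, as $\fh$-modules,
\[
\nabla(\mu)\cong\Sym(\fn^*)\otimes C(\mu)\cong\Sym(\Pi\fn^-)\otimes C(\mu),
\]
where $\fn^*$ is the graded dual. The Koszul differential on $\Sym(\fn^-)\otimes\Sym(\Pi\fn^-)$ is an odd $\fh$-endomorphism with cohomology $\CC$. Hence $\chi(\nabla(\mu))=R^{-1}c_\mu$.

Let $\mathcal C$ and $\mathcal L$ be the spaces of possibly infinite complex combinations of the $c_\mu$ and of the $\chi(L(\mu))$, respectively, with $\mu\preceq\lambda$. Take local composition series of the marked modules $M(\mu)$ and $\nabla(\mu)$. As in Lemma \ref{lem-trace}, each of $R^{\pm1}c_\mu$ equals $\chi(L(\mu))$ plus a combination of the $\chi(L(\nu))$ with $\nu\prec\mu$. By unitriangularity,
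\[
R\,\mathcal C=\mathcal L=R^{-1}\mathcal C .
\]
So $\mathcal C$ is stable under $R^2$. The expansion
\[
R=\sum_{j\ge0}\binom{1/2}{j}(R^2-1)^j
\]
is finite in each weight, so $\mathcal C$ is also stable under $R$. Thus $\chi(L(\lambda))\in\mathcal L\subset\mathcal C$.
\end{proof}

\begin{remark}
The corank condition in \cite[Theorem 6.1]{GSS} cannot simply be omitted. Let $\fh=\fq_1\times\fq_1\times\CC K$, $\fn=C(1,1,0)$ and $\fn^-=\fn^*$, with $\fn^-\oplus\CC K\oplus\fn$ the Heisenberg superalgebra. All Verma modules with $K=1$ are simple. Nevertheless the weight $(-1,-1,1)$, of rank $2$, occurs in $\sch_\fh M(0,0,1)$.
\end{remark}

\section{Translation functors for $\fq_n$}

In this section and the next, $\fg=\fq_n$, with its standard even and odd basis vectors $e_{ij},\bar e_{ij}$. We put $H_i=\bar e_{ii}$, so that $[H_i,H_j]=2\delta_{ij}e_{ii}$. The odd character $\tau(\bar e_{ij})=\delta_{ij}$ has kernel $\fg'=\fsq_n$. We use two known facts.
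\begin{itemize}
\item The modules $L(\lambda)$ and $L(\mu)$ have the same central character if and only if $\lambda$ and $\mu$ have the same core \cite{S1}.
\item If $i<j$ and $\lambda_i+\lambda_j=0$, then $L(\lambda-\veps_i+\veps_j)$ is, up to parity, a subquotient of $M(\lambda)$ \cite[Proposition 2.1]{PS}; see also \cite[Section 9.2.1]{GSS}.
\end{itemize}

\subsection{The parity of $C(\nu)$}\label{sec-normal}
Put $x_i=e^{\veps_i}$. Fix square roots so that $\sqrt b>0$ and $\sqrt{-b}=\sqrt{-1}\sqrt b$ for $b>0$. Set
\[
v_b=\kappa\sqrt b\,\sum_{i=1}^n x_i^b\theta_i,\qquad y_b=v_bv_{-b},\qquad
a_{A,S}=\prod_{b\in A}v_b\prod_{j\in S}y_{u_j},
\]
with the first product in decreasing order. For a fixed $A$, the $a_{A,S}$ with $|A|+2|S|\le n$ are linearly independent.

For $\nu=\lambda(A,S)$ we choose the parity of $C(\nu)$, or the sign of $J$, so that $c_\nu$ is the $e^\nu$-term of $a_{A,S}$. This is possible by \eqref{eq-c}. Then $a_{A,S}$ is the trace corresponding to $a_\nu$.

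\subsection{The functors $T_b$}\label{sec-transl}
Let $V=\bigoplus V_t$ be the standard module, with $V_t$ of weight $\veps_t$. Let $\delta$ be its parity operator and $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ its odd endomorphism. The tensor in the formula
\[
X=(1\otimes\sigma)\sum_{i,j}(e_{ij}\otimes\bar e_{ji}-\bar e_{ij}\otimes e_{ji})
\]
is $\fg$-invariant, so $X$ is an even endomorphism of $M\otimes V$ for any module $M$; cf.~\cite{HKS,BD}.

For $b>0$ put $s=\sqrt{b(b+1)}$. Let $T_bM$ be the generalized $s$-eigenspace of $X$, and $p$ the spectral projector onto it. The functor $T_b$ is exact. Define an operator $f_b$ on series by
\[
f_b(x^\mu\theta_D)=\frac1s\sum_{t:\ \mu_t\in\{b,-b-1\}}(\mu_t+\theta_t\partial_{\theta_t})\,x_tx^\mu\theta_D .
\]

\begin{proposition}\label{prop-transl}
Let $M$ be a $\fq_n$-module and $P$ an $\fsq_n$-endomorphism of $M$.
\begin{enumerate}
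\item One has $\chi(T_bM,\,p(P\otimes1)p)=f_b\,\chi(M,P)$.
\item If $M=L(\lambda)$, every weight in $\chi(M,P)$ has the same core as $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $M=\Ind E$ be induced from an $\fh$-module $E$ of weight $\mu$, with $P$ induced from an $\fh'$-endomorphism of $E$. Then $\chi(M,P)=R\chi(E,P)$. The module $M\otimes V$ has a filtration with factors $\Ind(E\otimes V_t)$, $t=1,\dots,n$, which is stable under $P\otimes1$.

On $E\otimes V_t$ only the terms of $X$ with $i=t$ and $j\le t$ act. Modulo the previous step of the filtration, those with $j<t$ cancel, because $e_{tj}\bar e_{jt}=\bar e_{tj}e_{jt}$ on $V$. So $X$ preserves the filtration, and on the $t$th factor it is induced by
\begin{equation}\label{eq-Xt}
X_t=\mu_t\otimes\delta+H_t\otimes\sigma,\qquad X_t^2=\mu_t(\mu_t+1).
\end{equation}
There $p$ acts as $\frac12(1+X_t/s)$ if $\mu_t\in\{b,-b-1\}$, and as zero otherwise. We have
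\[
\chi(V_t,1)=0,\qquad\chi(V_t,\delta)=2x_t,\qquad\chi(V_t,\sigma)=-2x_t\theta_t .
\]
Also $\chi(E,PH_t)\theta_t=-\theta_t\partial_{\theta_t}\chi(E,P)$, since $e^\Theta=\prod(1+\theta_iH_i)$. It follows that
\begin{equation}\label{eq-conj}
\chi(M\otimes V,(P\otimes1)p)=R\,f_b\bigl(R^{-1}\chi(M,P)\bigr).
\end{equation}

For general $M$, take a maximal weight $\mu$. The map $\Ind M_\mu\to M$ is compatible with $P$, and $\mu$ is not a weight of its kernel or cokernel. Repeating this, we write $(M,P)$ as a signed sum of induced pairs, with finitely many terms in each weight. By additivity, \eqref{eq-conj} holds for all $(M,P)$. If $M=L(\lambda)$, all the modules which arise have its generalized central character. Hence $\chi(M,P)=R\sum\pm\chi(E,P_E)$, where the weight of each $E$ has the core of $\lambda$.

It remains to deal with the factors $R^{\pm1}$. Let $\cS$ be the ring of series in the monomials $x^\nu\theta_D$ such that $\nu_i=0$ for $i\notin D$. Let $\cS'$ be the sum of $\cS$ and the space of series of degree at least $n-1$. For any $\fh'$-endomorphism $P$ of an $\fh$-module $E$ we have $\chi(E,P)\in\cS'$. Indeed, if $i,j\notin D$ are distinct, then on $E_\nu$
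\[
2\nu_iPH_D=[H_i-H_j,\ H_iPH_D].
\]
By Lemma \ref{lem-trace}, $R$ is a product over $i<j$ of factors of the form $1+\theta_i\theta_j\sum_{r>0}\beta_r(x_j/x_i)^r$. So $R$ acts as the identity in degrees at least $n-1$, and on $\cS$ it can only replace pairs of zero coordinates by pairs $(-r,r)$. This proves (2).

Since $0\notin\{b,-b-1\}$, the operator $f_b$ is a derivation of $\cS$. For the trivial module $X=0$, so \eqref{eq-conj} gives $f_b(R^{-1})=0$. As $f_b$ preserves degrees, it commutes with $R^{-1}$ on all of $\cS'$. Now (1) follows from \eqref{eq-conj}.
\end{proof}

The trace of a finite-dimensional module is $S_n$-invariant. If $\nu_i=\nu_j\ne0$, the transposition of $i$ and $j$ changes the sign of $c_\nu$. Hence Proposition \ref{prop-transl}(2) gives
\begin{equation}\label{eq-k}
\chi(L(\lambda(A,B)))=\sum_{|A|+2|S|\le n}k^A(B,S)\,a_{A,S},\qquad k^A(B,B)=1 .
\end{equation}
This proves Theorem \ref{thm-q} when $2\lambda_i\notin\ZZ$. From now on the coordinates of $\lambda$, and the number $b$, lie all in $\ZZ$ or all in $\frac12+\ZZ$.

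\subsection{Action on simple modules}
From the definition, $f_bv_b=v_{b+1}$ and $f_bv_{-b-1}=-v_{-b}$, while $f_b$ kills the other $v_{b'}$. Since $f_b$ is a derivation,
\begin{gather}
f_b(v_by_{b+1})=v_{b+1}y_b,\qquad f_b(v_{-b-1}y_b)=-v_{-b}y_{b+1},\label{eq-f1}\\
f_by_b=-f_by_{b+1}=v_{b+1}v_{-b},\qquad f_b(y_by_{b+1})=0.\label{eq-f2}
\end{gather}
Given a dominant weight, label a positive number $u$ by $\circ$, $>$, $<$ or $\times$ according as the coordinates include neither of $\pm u$, only $u$, only $-u$, or both. The next lemma is known (cf.~\cite{B,BD,GS}); we include a short proof.

\begin{lemma}\label{lem-simple}
Let $\lambda$ be dominant. If its labels at $b,b+1$ are ${\circ}{\circ}$, ${\times}{\times}$ or ${\circ}{\times}$, then $T_bL(\lambda)=0$. In the cases
\[
{>}{\circ}\mapsto{\circ}{>},\quad {>}{\times}\mapsto{\times}{>},\quad
{\circ}{<}\mapsto{<}{\circ},\quad {\times}{<}\mapsto{<}{\times},\quad
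{\times}{\circ}\mapsto{<}{>}
\]
one has $T_bL(\lambda)\cong L(\lambda^+)$ up to parity, where $\lambda^+$ is obtained by the indicated change.
\end{lemma}

\begin{proof}
The operator $1\otimes\sigma$ exchanges the two eigenspaces of $X_t$. So by \eqref{eq-Xt}, $T_bM(\lambda)$ has a filtration whose factors are, up to parity, the $M(\lambda+\veps_t)$ with $\lambda_t\in\{b,-b-1\}$. None of these weights is dominant for ${\circ}{\circ}$ and ${\times}{\times}$, so in those cases the finite-dimensional quotient $T_bL(\lambda)$ is zero. In the other cases exactly one of them, $\lambda^+$, is dominant, and $T_bL(\lambda)$ is a quotient of $M(\lambda^+)$ up to parity.

An $\fn$-invariant weight vector of $L(\lambda)\otimes V$ has weight $\lambda+\veps_t$ for some $t$. If it lies in $T_bL(\lambda)$, this weight is dominant and has the core of $\lambda^+$. Comparing the sums of the cubes of the coordinates gives $\lambda_t(\lambda_t+1)=b(b+1)$, so the weight is $\lambda^+$. Thus $T_bL(\lambda)$ is simple or zero.

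In the five listed cases it is nonzero, because $f_b\chi(L(\lambda))\ne0$ by \eqref{eq-k}--\eqref{eq-f2}. For ${\times}{\circ}$ we use here that the weight with labels ${\circ}{\times}$ is higher than $\lambda$, so it does not occur in \eqref{eq-k}.

Finally, suppose that $\lambda$ has labels ${\circ}{\times}$, and let $\lambda^-$ have ${\times}{\circ}$ instead. Both $L(\lambda)$ and $L(\lambda^-)$ occur in $M(\lambda)$. Up to parity, $T_bL(\lambda^-)=L(\lambda^+)$, and this module occurs only once in $T_bM(\lambda)=M(\lambda^+)$. Hence $T_bL(\lambda)=0$.
\end{proof}

\section{$\fh$-supercharacters for $\fq_n$ and $\fsq_n$}

\subsection{The numbers $N(B,S)$}
Fix $j\ge1$. For a set of integers, let a bar denote the result of deleting $j$ and $j+1$ and subtracting $2$ from the larger elements.

\begin{lemma}\label{lem-N}
If $j,j+1\notin S$, then
\[
N(B,S\cup\{j\})-N(B,S\cup\{j+1\})=
\begin{cases}N(\ol B,\ol S)&\text{if } j\in B,\ j+1\notin B,\\ 0&\text{otherwise.}\end{cases}
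\]
\end{lemma}

\begin{proof}
Changing the value $j+1$ to $j$ shows that the left side counts the admissible bijections $g:B\to S\cup\{j\}$ with $j\in B$ and $g(j)=j$. If $j+1\in B$, we would need $j<g(j+1)\le j+1$, which is impossible. If $j+1\notin B$, then $j^+=j+1$ and all conditions involving $g(j)$ are automatic. The remaining conditions are those defining $N(\ol B,\ol S)$.
\end{proof}

\subsection{The trace twisted by $\phi$}\label{sec-phi}
A weight $\lambda$ is $\tau$-regular exactly when it has no zero coordinate. In that case
\[
Y=Y_\lambda=\sum_i\frac{H_i}{2\lambda_i},\qquad \phi^2=\zeta(\lambda):=\sum_i\frac1{4\lambda_i}.
\]
Note that $\zeta(\lambda)$ depends only on the core. Let $L=L(\lambda)$ and $\eta=\sum\theta_i$.

Suppose that $\nu_j=0$. On $L_\nu$ the operators $\phi$ and $H_j$ generate $\operatorname{End}(\CC^{1|1})$, and they supercommute with $J$ and with all $H_i-H_j$. Therefore
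\begin{equation}\label{eq-E}
L_\nu=\CC^{1|1}\otimes E_\nu,
\end{equation}
where $E_\nu$ is a marked $\fh$-module of weight $\nu$ on which $H_i$ acts as $H_i-H_j$. We grade $\CC^{1|1}$ so that the idempotent $\phi H_j$ has even image. Since $\Theta=\eta H_j+\sum\theta_i(H_i-H_j)$, we get
\[
\chi(L_\nu,\phi J)=-\eta\,\chi(E_\nu).
\]
Let $\chi^\circ(\lambda)$ be the part of $\chi(L,\phi J)$ supported on the weights with a zero coordinate. Suppose that $\lambda=\lambda(A,B)$ is integral with $|A|+2|B|=n$. The argument for \eqref{eq-k} gives
\[
\chi^\circ(\lambda)=-\eta\sum_{|S|<|B|}l^A(B,S)\,a_{A,S},
\]
and the elements $\eta\,a_{A,S}$ here are linearly independent.

\begin{proposition}\label{prop-coeff}
One has $k^A(B,S)=N(B,S)$ and $l^A(B,S)=N(B,S\cup\{0\})$.
\end{proposition}

\begin{proof}
In the five nonzero cases of Lemma \ref{lem-simple}, $J\otimes1$ is a marking of $T_bL(\lambda)$. When $\phi$ is defined, $p(\phi\otimes1)p$ satisfies \eqref{eq-phi}, so it is the operator $\phi$ of this simple module. Proposition \ref{prop-transl} now gives
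\[
f_b\chi(L(\lambda))=\pm\chi(L(\lambda^+)),\qquad f_b\chi^\circ(\lambda)=\pm\chi^\circ(\lambda^+),
\]
with the same sign in both formulas. In the three zero cases both left sides vanish. Moreover $f_b$ commutes with multiplication by $\eta$ on $\cS$. So the first two steps below apply to $l$ as well as to $k$, with the signs determined by $k^A(B,B)=1$.

\emph{Step 1: moving the core.} In the first four cases of Lemma \ref{lem-simple}, let $A^+$ be the core of $\lambda^+$. By \eqref{eq-f1}, $f_ba_{A,S}=\pm a_{A^+,S}$ with a sign independent of $S$. Hence $k^A(B,S)=k^{A^+}(B,S)$. We may therefore move the labels $>$ and $<$ as far to the right as we wish without changing the coefficients.

\emph{Step 2: the recursion.} Fix $j\ge1$. By Step 1 we may assume that $u_{j+1}=u_j+1$. Take $b=u_j$ and $A^+=A\cup\{b+1,-b\}$. By \eqref{eq-f2} and Lemma \ref{lem-simple}, for $j,j+1\notin S$ the difference
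\[
k^A(B,S\cup\{j\})-k^A(B,S\cup\{j+1\})
\]
equals $k^{A^+}(\ol B,\ol S)$ if $j\in B$ and $j+1\notin B$, and is zero otherwise. This is the recursion of Lemma \ref{lem-N}.

\emph{Step 3: the case $S=\emptyset$.} We may assume that $B\ne\emptyset$ and that $\lambda$ is integral, the other cases being clear. Move the core to the right of all labels $\times$. Deleting the core coordinates from $\lambda$ leaves a nonzero dominant weight $\mu$ of $\fq_m$, where $m=n-|A|$. The weight spaces of $L(\lambda)$ which agree with $\lambda$ in the core positions form a simple module $L(\mu)\boxtimes C$ over the standard Levi subalgebra $\fq_m\times\fq_1^{|A|}$. The marking acts on $C$. Hence $k^A(B,\emptyset)=\sdim L(\mu)_0$.

Cheng \cite[Theorem 1.4]{C2} proved that a nontrivial simple finite-dimensional $\fq_m$-module has no nonzero $\mathfrak{gl}_m$-invariants. Let $M=L(\mu)$, or let $m\ge3$ and $M=L'(\mu)$. In both cases every nonzero weight has positive rank; for $\fsq_m$ this follows from $F_\nu(H_i-H_j,H_i-H_r)=2\nu_i$ for distinct $i,j,r$. Thus $\sdim M_\nu=0$ for $\nu\neq0$, and the virtual $\mathfrak{gl}_m$-module $M_\ev-M_\od$ is a multiple of the trivial module. By Cheng's theorem the multiple is zero, so $\sdim M_0=0$. In particular $k^A(B,\emptyset)=0=N(B,\emptyset)$.

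Now suppose that $m=2|B|$. On $L(\mu)\boxtimes C$ the operator $\phi$ is the sum of the operators $\phi$ of the two factors. The second summand contributes nothing to $l^A(B,\emptyset)$, because $\sdim L(\mu)_0=0$. Since $\zeta(\mu)=0$, the space $E_0$ attached to $L(\mu)$ by \eqref{eq-E} is $L'(\mu)_0$. Therefore
\[
l^A(B,\emptyset)=\sdim L'(\mu)_0 ,
\]
which vanishes if $|B|\ge2$.

If $|B|=1$, then $\mu=(b,-b)$, and $L'(\mu)$ is the simple module of dimension $2b+1$ over the quotient $\mathfrak{sl}_2$ of $\fsq_2$. Our normalization $c_\mu=-2b\,e^\mu\theta_1\theta_2$ says that $\str(H_1H_2|C(\mu))=2b$. On $C(\mu)$ we have $\phi H_1=\frac12+H_1H_2/2b$, which therefore has supertrace $1$. So $L'(\mu)$ is even and $l^A(B,\emptyset)=1$. In all cases $l^A(B,\emptyset)=N(B,\{0\})$.

\emph{Step 4: induction on $r=|S|$,} for all $A$ and $B$ at once. Let $r\ge1$. By Step 2, Lemma \ref{lem-N} and induction, the function $S\mapsto k^A(B,S)-N(B,S)$ on the $r$-element subsets of $\ZZ_{>0}$ is unchanged when an element moves one step. So it is constant. It has finite support, so it is zero. The same argument applies to $l^A(B,S)-N(B,S\cup\{0\})$.
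\end{proof}

\subsection{The formula for $\fq_n$}

\begin{proof}[Proof of Theorem \ref{thm-q}]
Part (1) follows from Proposition \ref{prop-coeff} and Lemma \ref{lem-trace}.

If $\lambda$ is not integral, all weights of $L(\lambda)$ have rank $n$. So for (2) let $\lambda\in I_0\cap\ZZ^n$. For a Laurent polynomial, let $m_\nu$ be the coefficient of $x^\nu$ divided by $\dim C(\nu)$. We must prove that the ordinary character of $L(\lambda)$ satisfies
\[
m_\nu\equiv\sum_{i<j,\ \nu_i\nu_j>0}m_{\nu^{ij}}\pmod2\qquad(\nu\in I_1).
\]
By \cite[Main Theorem]{B} (see also \cite[Section 2]{C2}), this character is an integral combination of the polynomials $2^{\rk\mu/2}P_\mu$, where $\mu\in I_0\cap\ZZ^n$ is dominant and $P_\mu$ is Schur's $P$-function. It suffices to check the congruence for these. Expanding the factors $(x_i+x_j)/(x_i-x_j)$ in the definition of $P_\mu$ gives
\[
P_\mu=\sum_{\mu'\in S_n\mu}\pm x^{\mu'}\prod_{i<j,\ \mu'_i\ne\mu'_j}\Bigl(1+2\sum_{r>0}(x_j/x_i)^r\Bigr).
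\]
A term $x^\nu$ which uses $d$ nonconstant factors has $\rk\nu\le\rk\mu+d$. It contributes $\pm2^e$ to $m_\nu$, where
\[
e=\tfrac12\rk\mu+d-\lceil\tfrac12\rk\nu\rceil\ge\lfloor d/2\rfloor .
\]
Thus $e=0$ exactly when $d=0$, or when $d=1$ and $\rk\nu=\rk\mu+1$.

For $\nu\in I_0$ it follows that $m_\nu$ is odd exactly when $\nu\in S_n\mu$. For $\nu\in I_1$, the odd contributions come from the pairs $i<j$ such that $\nu_i,\nu_j,\nu_i+\nu_j$ are nonzero and $\nu^{ij}\in S_n\mu$. Such a pair gives one term with $\mu'_j=0$ if $\nu_j>0$, and one term with $\mu'_i=0$ if $\nu_i<0$. The total is odd exactly when $\nu_i\nu_j>0$.
\end{proof}

For $T\subset B$, let $B^T$ be obtained from $B$ by replacing each $i\in T$ with $i^+$.

\begin{corollary}\label{cor-inverse}
For a dominant weight $\lambda(A,S)$ one has
\[
a_{A,S}=\sum_{T\subset B\subset\ZZ_{>0}:\ B^T=S}(-1)^{|T|}\chi(L(\lambda(A,B))).
\]
\end{corollary}

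\begin{proof}
As the matrix $N$ is unitriangular, it is enough to show that $\sum_{T\subset B}(-1)^{|T|}N(B',B^T)=\delta_{B',B}$. This is clear for $B=\emptyset$. Otherwise put $j=\max B$, so that $j^+=j+1$. Pair each $T\not\ni j$ with $T\cup\{j\}$, apply Lemma \ref{lem-N}, and use induction on $|B|$.
\end{proof}

\subsection{The formula for $\fsq_n$}

\begin{proof}[Proof of Theorem \ref{thm-sq}]
If $\lambda$ has a zero coordinate, so does every weight of $\chi(L(\lambda))$. We are then in case (a) of Section \ref{sec-odd} for all these weights, and the formula follows by restriction. Assume that $\lambda$ has no zero coordinate, and consider a weight $\nu$ of $L=L(\lambda)$.

Suppose first that $\nu$ has no zero coordinate. On $L_\nu$, the operator $\phi-Y_\nu$ supercommutes with $\fh$ and $J$, and its square is $\zeta(\lambda)-\zeta(\nu)$. If this is nonzero, then $F_\nu$ has rank $n+1$ on $\fh_\od\oplus\CC\phi$, whereas $J$ has the parity of $n$. By Lemma \ref{lem-trace} and \eqref{eq-res}, $\nu$ then occurs in neither $\chi(L)$ nor $\chi(L')$.

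If instead $\zeta(\lambda)=\zeta(\nu)$, then $L_\nu$ has a filtration stable under $\phi$ and $J$ whose factors are $C(\nu)$, up to $\Pi$ and the sign of $J$, with $\phi$ acting as $Y_\nu$. By \eqref{eq-res}, the coefficient of $c'_\nu$ in $\chi(L')$ equals that of $c_\nu$ in $\chi(L)$. This accounts for the terms with $0\notin S$.

Now suppose that $\nu$ has a zero coordinate, so that $\lambda$ is integral. If $\zeta(\lambda)\ne0$, then $\chi(L')$ is a multiple of $\chi(L,\phi J)|_{\eta=0}$, and $\nu$ does not occur in it by Section \ref{sec-phi}. If $\zeta(\lambda)=0$, then \eqref{eq-E} gives $L'_\nu\cong E_\nu$ over $\fh'$. Since $C'(\nu)$ is the restriction of $C(\nu)$, the coefficients are the numbers $l^A(B,S)=N(B,S\cup\{0\})$.
\end{proof}

\section{The case of a quasireductive $\fg$}

\subsection{Two families of superalgebras}
Let $\fk$ be a simple Lie algebra with Killing form $(\,,)$. Put
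\[
\fq(\fk)=\fk\oplus\fk\xi\oplus\CC K\oplus\CC\partial .
\]
Here $\fk\xi$ is an odd copy of the adjoint module, $K$ is even and central, $\partial$ is odd, and
\[
[y\xi,z\xi]=(y,z)K,\qquad[\partial,z\xi]=z,\qquad[\partial,\fk]=[\partial,\partial]=0 .
\]
Let $\tau$ be the odd character with $\tau(\partial)=1$.

\begin{lemma}\label{lem-base}
Let $\fq$ be $\fq_n$ or $\fq(\fk)$. Every finite-dimensional $L(\lambda)$ is pure over $\fq$, and also over $\tilde\fq$ if $\lambda$ is $\tau$-regular.
\end{lemma}

\begin{proof}
For $\fq_n$, the first claim follows from Proposition \ref{prop-coeff}. For the second, consider $F_\nu$ on $\fh_\od\oplus\CC\phi$. If $\nu$ has no zero coordinate, its rank is $n$ or $n+1$, and only rank $n$ contributes, by Lemma \ref{lem-trace}. Otherwise its rank is $\rk\nu+2$, and by \eqref{eq-E} the weight $\nu$ contributes only if $\chi(E_\nu)\neq0$. By Proposition \ref{prop-coeff} this forces $\rk\nu=n-2$.

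For $\fq(\fk)$ we have $\fh_\od=\ft_\fk\xi\oplus\CC\partial$, where $\ft_\fk$ is a Cartan subalgebra of $\fk$, of dimension $d$. If $\lambda(K)\ne0$, all the forms $F_\nu$ are nondegenerate on $\ft_\fk\xi$. Their ranks lie in $\{d,d+1\}$ on $\fh_\od$, and in $\{d+1,d+2\}$ on $\fh_\od\oplus\CC\phi$. Purity follows by parity from Lemma \ref{lem-trace}.

If $\lambda(K)=0$ and $\lambda\ne0$, then $\lambda$ is $\tau$-regular with $Y\in\ft_\fk\xi$ and $\phi^2=0$. The hyperplane $\ft_\fk\xi\oplus\CC\phi$ is isotropic and $[\partial,\phi]=1$, so every weight has rank $2$ for $\tilde\fq$. Hence $L(\lambda)$ is pure over $\tilde\fq$, and by restriction over $\fq$. Finally, $L(0)$ is trivial and $0$ is not $\tau$-regular.
\end{proof}

\subsection{A structural lemma}
We use the following facts from structure theory \cite{K,C1,Se}.
\begin{itemize}
\item A non-abelian minimal ideal of a quasireductive Lie superalgebra is either simple or of the form $\fk\oplus\fk\xi=\fk\otimes\CC[\xi]$.
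\item The only simple quasireductive Lie superalgebras with a root that is both even and odd are the $\fpsq_n$, $n\ge3$.
\item Let $\fa$ be $\fpsq_n$ with $n\ge3$, or $\fk\otimes\CC[\xi]$. Let $\fq$ be $\fq_n$ or $\fq(\fk)$ respectively, with centre $\fz$. The universal central extension of $\fa$ is $\fs=\Ker\tau\subset\fq$. The derivation algebra of $\fa$ is $\fq/\fz$ in the first case and $\fq/\fz\oplus\CC\xi\partial$ in the second.
\end{itemize}

\begin{lemma}\label{lem-structure}
Let $\fg$ be quasireductive, with $F_\alpha\ne0$ for some root $\alpha$. Then an even one-dimensional central extension of $\fg$ is isomorphic to
\[
\Ker(\tau_1+\tau_2)\subset\fq\times\fm .
\]
Here $\fq$ is $\fq_n$ or $\fq(\fk)$, $\tau_1$ is its standard odd character, and $\fm$ is a quasireductive Lie superalgebra with an odd character $\tau_2$ and with $\dim[\fm_\ev,\fm_\ev]<\dim[\fg_\ev,\fg_\ev]$.
\end{lemma}

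\begin{proof}
Choose $H\in\fh_\od$ such that $z=[H,H]$ is not central. Let $\fj$ be minimal among the ideals of $\fg$ with $[z,\fj]\ne0$. Since $\ad z$ is semisimple, $[z,\fj]$ generates $\fj$ as an ideal. The centralizer of any smaller ideal is an ideal containing $z$, so it contains $\fj$. Thus every ideal of $\fg$ properly contained in $\fj$ lies in the centre $Z(\fj)$.

Take a weight $\beta$ of $\fj$ with $\beta(z)\ne0$. Then $\ad H$ is invertible on $\fj_\beta$, so $\fj_\beta$ has both even and odd vectors. In particular $\fj$ contains a simple ideal of $\fg_\ev$ not centralized by $z$, whence $\fj=[\fj,\fj]$. It follows that $\fa=\fj/Z(\fj)$ is a non-abelian minimal ideal of $\fg/Z(\fj)$ with a root that is both even and odd. So $\fa$ is $\fpsq_n$ or $\fk\otimes\CC[\xi]$. Define $\fq,\fz,\fs$ as above.

The action of $\fg$ on $\fa$ takes values in $\fq/\fz$. Otherwise the image of $\ft$ would contain $\xi\partial$, which commutes with no nonzero odd derivation, although $H$ acts nontrivially on $\fa$. The fibre product $\hat\fg=\fq\times_{\fq/\fz}\fg$ is a central extension of $\fg$. Its even part is $\fz\times\fg_\ev$, so it is quasireductive.

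Let $\pi:\fs\to\fj$ be the canonical map of central extensions of $\fa$. For $(Z_1,Z_2)\in\hat\fg$, the map $\pi\circ\ad Z_1-\ad Z_2\circ\pi$ has values in $Z(\fj)$. It therefore vanishes on $[\fs,\fs]=\fs$. Hence the graph of $\pi$ is an ideal of $\hat\fg$. Let $\fm$ be the quotient by this ideal, and put $\tau_2(Z_1,Z_2)=-\tau_1(Z_1)$.

The natural map $\hat\fg\to\fq\times\fm$ is injective and lands in $\Ker(\tau_1+\tau_2)$. Both $\hat\fg$ and this kernel have dimension $\dim\fs+\dim\fm$, so they coincide. Finally, $\fm_\ev$ has one simple ideal fewer than $\fg_\ev$.
\end{proof}

\subsection{Purity}

\begin{proof}[Proof of Theorem \ref{thm-pure}]
We prove by induction on $\dim[\fg_\ev,\fg_\ev]$ that all simple finite-dimensional modules are pure. If $F_\alpha=0$ for every root $\alpha$, then $F_\nu=F_\lambda$ for all weights $\nu$ of $L(\lambda)$, and there is nothing to prove.

Otherwise, by Lemma \ref{lem-structure}, we may assume that $\fg$ is the kernel of $\tau=\tau_1+\tau_2$ on $\fq\times\fm$. By Section \ref{sec-odd}, the given module is, up to parity, of the form $L'$ for a simple finite-dimensional $(\fq\times\fm)$-module $L=L(\lambda_1,\lambda_2)$. Put $L_i=L(\lambda_i)$. If at most one $L_i$ has an odd marking, then $L=L_1\boxtimes L_2$ up to parity. If both do, then $L$ is an eigenspace of $J_1\otimes J_2$ in this product. In either case $\chi(L)$ is proportional to $\chi(L_1)\chi(L_2)$. So $L$ is pure, by Lemma \ref{lem-base} and induction.

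If $(\lambda_1,\lambda_2)$ is $\tau$-regular, then each $\lambda_i$ is $\tau_i$-regular and $\phi=\phi_1+\phi_2$. The superalgebra $\tilde\fm$ is quasireductive, and its even part has the same derived algebra as $\fm_\ev$. The same argument therefore shows that $L$ is pure over $\tilde\fq\times\tilde\fm$. By restriction it is pure over $(\fq\times\fm)\oplus\CC\phi\oplus\CC1$. Lemma \ref{lem-descent} now shows that $L'$ is pure in all cases.

By Lemma \ref{lem-trace} this proves the first assertion. For the second, $M\mapsto\chi(M,1)$ is a ring homomorphism on $\Gr_-(\fg)$ modulo torsion. It sends the basis $[L(\lambda)]$, $\lambda\in I_0$, to linearly independent homogeneous elements of degrees $\rk\lambda$.
\end{proof}

\end{document}
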